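# Irreducible sentences of internal set theory: a prefix dichotomy and a complete reduction algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei proved that some sentence of Nelson's theory IST is not equivalent to any ∈-sentence. We prove a dichotomy for all quantifier prefixes. Either every sentence with the given prefix reduces to an ∈-sentence, or, in every consistent recursively enumerable extension of IST, some sentence with that prefix cannot even be rewritten with the dual prefix. The corresponding hierarchy of formulas is strict in every model. We also give an algorithm that reduces every IST sentence to a sentence of class theory, and we axiomatize that class theory exactly.

## 1. Introduction

A formula of the language {∈, st} is *internal* if it does not contain st. IST consists of ZFC in the ∈-language and three schemes:

- **Idealization:** $\forall^{\rm stfin}u\,\exists x\,\forall a\in u\,\varphi\leftrightarrow\exists x\,\forall^{\rm st}a\,\varphi$, for internal $\varphi$ with arbitrary parameters.
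- **Standardization:** $\forall^{\rm st}x\,\exists^{\rm st}y\,\forall^{\rm st}a\,(a\in y\leftrightarrow a\in x\wedge\Phi)$, for any $\Phi$ with arbitrary parameters.
- **Transfer:** $\exists x\,\varphi\to\exists^{\rm st}x\,\varphi$, for internal $\varphi$ with standard parameters.

### Previous results

Nelson [9] proved that IST is conservative over ZFC. He also gave an algorithm that reduces suitably bounded sentences to ∈-sentences. Kanovei [4] proved that, if IST is consistent, the sentence

$$(*)\qquad \forall F\,[\forall^{\rm st}n\in\omega\ {\rm st}\,F(n)\to\exists^{\rm st}G\,\forall^{\rm st}n\in\omega\ F(n)=G(n)]$$

is not IST-equivalent to any ∈-sentence. See [7] for a general account.

Kanovei [3] also separated $\exists^{\rm st}\forall^{\rm st}$-formulas from $\forall^{\rm st}\exists^{\rm st}$-formulas, and showed that IST defines truth for internal formulas with standard parameters. Diagonalizing against this truth definition gives, for any consistent recursively enumerable (r.e.) extension of IST, a sentence not equivalent in it to an ∈-sentence. I claim no novelty for that consequence. Kanovei and Reeken [6] studied which transitive models of ZFC are standard parts of models of IST.

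These results do not say whether all sentences reduce to some fixed external form, such as that of $(*)$. Nor do they identify what IST expresses beyond the ∈-language. We settle both questions. To my knowledge, Theorems A(b), B, C and D below are new, apart from the low-level cases just described.

### New results

A *prefix* is a finite word $\pi=Q_1\dots Q_m$ in the *unrestricted* quantifiers $\exists,\forall$ and the *standard* quantifiers $\exists^{\rm st},\forall^{\rm st}$. A *$\pi$-formula* is $Q_1y_1\dots Q_my_m\,\varphi$, where $\varphi$ is internal and **of arbitrary complexity**. Every formula is effectively equivalent to a $\pi$-formula for some $\pi$. The dual prefix $\bar\pi$ interchanges existential and universal quantifiers.

Call $\pi$ *wild* if it contains $\exists\,\forall^{\rm st}\exists^{\rm st}$ or $\forall\,\exists^{\rm st}\forall^{\rm st}$ as a subsequence, not necessarily contiguous.

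**Theorem A.**

(a) If $\pi$ is not wild, every $\pi$-sentence is IST-equivalent to an ∈-sentence.

(b) If $\pi$ is wild and $T\supseteq{\rm IST}$ is an r.e. theory in the language {∈, st}, there is a $\pi$-sentence $\rho$ such that:

1. every $\bar\pi$-sentence provable in $T+\rho$ is provable in $T$;
2. every $\pi$-sentence provable in $T+\neg\rho$ is provable in $T$.

Moreover, let $Z$ be any set of ∈-sentences consistent with $T$, not necessarily r.e. Then $\rho$ is independent of $T+Z$ and is not equivalent in $T+Z$ to any $\bar\pi$-sentence.

The sentence $(*)$ can be written with prefix $\forall\,\exists^{\rm st}\forall^{\rm st}$. Taking this prefix and $T={\rm IST}$ recovers Kanovei's irreducibility theorem, with a different witness and a stronger conclusion.

The next theorem allows any number of standard quantifiers at no cost. Call a formula $\Sigma^u_n$ if its prefix, after all standard quantifiers are deleted, consists of $n$ alternating, possibly empty, blocks beginning with $\exists$. Define $\Pi^u_n$ dually.

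**Theorem B.** For each $n\ge1$ there is a $\Sigma^u_n$ sentence $\rho_n$ such that, for every consistent ∈-theory $Z\supseteq{\rm ZFC}$, $\rho_n$ is not equivalent in ${\rm IST}+Z$ to any $\Pi^u_n$ sentence.

Section 8 shows that $Z$ cannot be allowed to contain external sentences here.

**Theorem C.** If $\pi$ contains a standard quantifier, there is a $\pi$-formula with one free variable that is not equivalent, in any model of IST, to a $\bar\pi$-formula, even with parameters. In particular, the hierarchy of alternating standard quantifiers is strict at every level in every model.

For the positive result, let $L_2$ be the language with set variables, class variables, and atomic formulas $x=y$, $x\in y$, $x\in X$. Its structures are pairs $(M,\mathcal X)$, where $\mathcal X$ is a nonempty family of subsets of $M$. Let **K** be the following theory.

- **K1.** ZFC in the ∈-language.
- **K2.** Separation for all $L_2$-formulas, with set and class parameters.
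- **K3 (compactness).** For each ∈-formula $\theta$ with set parameters and each finite list of classes $\bar Y$,
$$\forall^{\rm fin}w\,\exists t\,\forall u\subseteq w\ \theta(u,t\cap u,\bar Y\cap u)\ \to\ \exists X\,\forall^{\rm fin}u\ \theta(u,X\cap u,\bar Y\cap u).$$

For a model $N$ with standard part $S$, define the *trace* of $x\in N$ and the *class structure* of $N$ by
$${\rm tr}(x)=\{a\in S:N\models a\in x\},\qquad {\rm Cl}(N)=(S,\{{\rm tr}(x):x\in N\}).$$

**Theorem D.**

(a) There is an algorithm taking each sentence $\Phi$ of IST to an $L_2$-sentence $\Phi^\circ$ such that, for every $N\models{\rm IST}$, we have $N\models\Phi$ iff ${\rm Cl}(N)\models\Phi^\circ$.

(b) If $N\models{\rm IST}$, then ${\rm Cl}(N)\models{\rm K}$. Conversely, every countable model of K is ${\rm Cl}(N)$ for some $N\models{\rm IST}$.

(c) ${\rm IST}\vdash\Phi$ iff ${\rm K}\vdash\Phi^\circ$, and every $L_2$-sentence is K-equivalent to some $\Phi^\circ$.

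Thus, for sentences, IST is exactly an algorithm to prove K theorems. In particular, a countable model of ZFC, well-founded or not, is the standard part of a model of IST iff it expands to a model of K.

### Sources of the methods

The use of partial satisfaction sets follows [3]. Kanovei [3, 5] analysed external formulas through internal types over the standard sets. Links between nonstandard arithmetic and second-order arithmetic appear in [2, 8]. Section 7 is modelled on Scott's construction of models with a prescribed standard system [10]. The fixed point in Section 5 adapts the Guaspari–Solovay construction of partially conservative sentences [1]. Section 4 uses Yablo's paradox [11]. My descriptions of [3], [5] and [7] rely partly on memory; no proof depends on them.

## 2. The calculus of prefixes

An *internal term* is an ∈-definable total operation. Examples are the pair $\langle a,b\rangle$, its projections $(a)_0,(a)_1$, and function application $h(a)$. We use the value $\emptyset$ where an operation would be undefined.

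Let ${\rm IST}^-$ be IST without Standardization. We use the following basic facts [9]. The first three hold in ${\rm IST}^-$.

- By Transfer, the standard sets form an ∈-elementary substructure. They are therefore closed under parameter-free internal terms.
- All elements of a standard finite set $w$ are standard, by Idealization for $x\in w\wedge x\ne a$. Hence all subsets of $w$ are standard.
- By Idealization, some set $H$ contains all standard sets, and some $\nu\in\omega$ exceeds all standard natural numbers.
- IST proves *external induction*: induction over the standard natural numbers for arbitrary formulas.

Let $\Gamma_\pi$ be the collection of formulas IST-equivalent to $\pi$-formulas. It contains the internal formulas and is closed under substitution of internal terms. The negations of its members form $\Gamma_{\bar\pi}$. If $\pi$ is a subsequence of $\pi'$, then $\Gamma_\pi\subseteq\Gamma_{\pi'}$. All transformations in this section are effective.

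**Lemma 1.**

(a) $\Gamma_\pi$ is closed under $\wedge$, $\vee$, and the first quantifier of $\pi$.

(b) $\Gamma_{\forall^{\rm st}}$ and $\Gamma_{\exists^{\rm st}}$ are closed under $\exists$ and $\forall$.

(c) If $\pi$ contains $\exists^{\rm st}$ and begins with $\exists$ or $\exists^{\rm st}$, then $\Gamma_\pi$ is closed under $\exists^{\rm st}$. The dual statement also holds.

(d) For $\Phi(j)\in\Gamma_\pi$ there is $\Psi(k)\in\Gamma_\pi$ such that IST proves $\Psi(k)\leftrightarrow\forall j\le k\,\Phi(j)$ for standard $k\in\omega$.

*Proof.* (a) For each of the four quantifiers $Q$, pairing contracts $Qy\,Qy'$ to one quantifier. Also, for $\circ\in\{\wedge,\vee\}$,
$$(Qy\,\Phi(y))\circ(Qy\,\Psi(y))\leftrightarrow Qy\,[\Phi((y)_0)\circ\Psi((y)_1)].$$
Induct on $\pi$.

(b) The quantifier $\forall$ commutes with $\forall^{\rm st}$, and Idealization handles $\exists x\,\forall^{\rm st}a$. The other class is dual.

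(c) Use (a) and the equivalence ${\rm st}\,x\leftrightarrow\exists^{\rm st}y\,(y=x)$.

(d) For standard $k$, all $j\le k$ are standard, and
$$\forall j\le k\,Qy\,\Phi(j,y)\leftrightarrow Qh\,\forall j\le k\,\Phi(j,h(j)).$$
For universal $Q$, the nontrivial direction uses constant functions. For existential $Q$, it uses external induction to assemble the witnesses. Apply this equivalence along the prefix. ∎

Call $\pi$ *reduced* if each unrestricted quantifier in it has both an $\exists^{\rm st}$ and a $\forall^{\rm st}$ to its right.

Every prefix can be replaced by a reduced one with the same $\Gamma_\pi$. If it has no standard quantifier, use the empty prefix. Otherwise, take its longest suffix containing only one kind of standard quantifier, and replace that suffix by this single quantifier. Lemma 1(a,b) shows that $\Gamma_\pi$ is unchanged.

Wildness is also unchanged. The new prefix is a subsequence of the old one, and only the last letter of a wild pattern can lie in the replaced suffix.

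**Proof of Theorem A(a).** Let $\pi$ be reduced and not wild. Suppose it has an unrestricted quantifier. By duality, assume that the first one is $\exists$.

To the right of this $\exists$, no $\forall^{\rm st}$ precedes an $\exists^{\rm st}$. Every later unrestricted quantifier therefore has $\exists^{\rm st}\dots\forall^{\rm st}$ to its right, so it cannot be $\forall$. Hence the suffix beginning at the first $\exists$ is a word in $\exists,\exists^{\rm st}$ followed by a block of $\forall^{\rm st}$. Commute the existential quantifiers and remove the unrestricted ones by Lemma 1(b).

We are left with only standard quantifiers in the prefix. In a sentence, Transfer removes their superscripts, starting from the innermost. ∎

## 3. Universal formulas and the reduction algorithm

Put $p[c]=\{b:\langle c,b\rangle\in p\}$, and let
$${\rm br}(x,p):\equiv\ \forall^{\rm stfin}u\ \langle u,x\cap u\rangle\in p.$$
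Define $U_\pi(p)$ by recursion on $\pi$:

$$\begin{aligned}
U_{\rm empty}(p)&:\equiv\ \emptyset\in p,\\
U_{Q^{\rm st}\pi}(p)&:\equiv\ Q^{\rm st}c\ U_\pi(p[c]),\\
U_{\exists\pi}(p)&:\equiv\ \exists x\,({\rm br}(x,p)\wedge U_\pi(x)),\\
U_{\forall\pi}(p)&:\equiv\ \forall x\,({\rm br}(x,p)\to U_\pi(x)).
\end{aligned}$$

We have ${\rm br}\in\Gamma_{\forall^{\rm st}}$ and $\neg{\rm br}\in\Gamma_{\exists^{\rm st}}$. So Lemma 1(a) and induction give
$$U_\pi\in\Gamma_\pi\quad\text{for reduced }\pi.\tag{1}$$

For internal $\delta(\bar z,a)$, say that $p$ *codes* $\delta(\bar z,\cdot)$ if $\forall^{\rm st}a\,(a\in p\leftrightarrow\delta(\bar z,a))$. A code always exists, namely $\{a\in H:\delta(\bar z,a)\}$.

**Lemma 2.** From a $\pi$-formula $\Phi(\bar z)$ one can compute an internal formula $\delta_\Phi(\bar z,a)$ such that ${\rm IST}^-$ proves, for all $\bar z$ and $p$:
$$\text{if $p$ codes }\delta_\Phi(\bar z,\cdot),\text{ then }\Phi(\bar z)\leftrightarrow U_\pi(p).$$

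*Proof.* Induct on $\pi$. For the empty prefix take $\delta_\Phi=\Phi$, with $a$ a dummy variable.

If $\Phi$ is $Q^{\rm st}c\,\Psi(\bar z,c)$, put
$$\delta_\Phi(\bar z,a):\equiv\delta_\Psi(\bar z,(a)_0,(a)_1).$$
If $p$ codes this formula and $c$ is standard, then $p[c]$ codes $\delta_\Psi(\bar z,c,\cdot)$. Apply the induction hypothesis.

If $\Phi$ is $\exists y\,\Psi(\bar z,y)$ or $\forall y\,\Psi(\bar z,y)$, put
$$\delta_\Phi(\bar z,a):\equiv\ \exists y\ \big(\{b\in(a)_0:\delta_\Psi(\bar z,y,b)\}=(a)_1\big).$$
Let $p$ code this formula. For any $x$ and any standard finite $u$, the pair $\langle u,x\cap u\rangle$ is standard. Therefore
$$\begin{aligned}
{\rm br}(x,p)&\leftrightarrow\forall^{\rm stfin}u\,\exists y\,\forall b\in u\,(b\in x\leftrightarrow\delta_\Psi(\bar z,y,b))\\
&\leftrightarrow\exists y\ (x\text{ codes }\delta_\Psi(\bar z,y,\cdot)),
\end{aligned}$$
where the second step is Idealization. Every $y$ has such a code $x$. The induction hypothesis now gives the result for either quantifier. ∎

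Define $L_2$-formulas $R_\pi(P)$ by the same four clauses as $U_\pi$, with these changes: $p,x$ become class variables $P,X$; standard quantifiers become set quantifiers; and $b\in P[c]$ abbreviates $\langle c,b\rangle\in P$.

For standard $c$ we have ${\rm tr}(p[c])={\rm tr}(p)[c]$. For standard finite $u$, the standard set $x\cap u$ is the set ${\rm tr}(x)\cap u$ of ${\rm Cl}(N)$. So induction gives, for every $N\models{\rm IST}^-$,
$$N\models U_\pi(p)\iff{\rm Cl}(N)\models R_\pi({\rm tr}(p)).\tag{2}$$

**Proof of Theorem D(a).** Write $\Phi$ as a $\pi$-sentence. Let $\Phi^\circ$ be $R_\pi(P)$ with each $t\in P$ replaced by $\delta_\Phi(t)$. By Transfer, a code of $\delta_\Phi$ has trace $\{a\in S:S\models\delta_\Phi(a)\}$. Apply Lemma 2 and (2). ∎

## 4. Proof of Theorem C

Assume that $\pi$ is reduced. By (1), it suffices to show that $\neg U_\pi$ is never definable by a $\pi$-formula with parameters.

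Fix $N\models{\rm IST}$, and let $\Gamma$ be the collection of relations so definable in $N$. By Lemma 2, each member of $\Gamma$ has the form $U_\pi(J(\bar z))$, where $J(\bar z)=\{a\in H:\delta(\bar z,a)\}$ is an internal term with parameters.

Suppose $\neg U_\pi\in\Gamma$. Then $\Gamma$ is closed under negation. It contains one of ${\rm st}\,x$ and $\neg{\rm st}\,x$, hence both. It is closed under Boolean operations, the first quantifier of $\pi$, and the dual of that quantifier. It is therefore closed under $\forall^{\rm st}$.

So there is an internal term $J$, with parameters, such that for every $s$,
$$U_\pi(J(s))\leftrightarrow\forall^{\rm st}j\,(j\in{\rm dom}\,s\to\neg U_\pi(s(j))).$$

Take a nonstandard $\nu\in\omega$. Since $J$ is internal, downward recursion in ZFC gives a function $h$ on $\nu+1$ with
$$h(i)=J(h\restriction\{j:i<j\le\nu\}).$$
Write $Y(i)$ for $U_\pi(h(i))$. With $i,j$ ranging over the standard natural numbers,
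$$Y(i)\leftrightarrow\forall j>i\ \neg Y(j).$$
If $Y(i)$ holds, this equivalence gives both $\neg Y(i+1)$ and $Y(i+1)$. Thus every $Y(i)$ fails. But then $Y(0)$ holds, a contradiction. ∎

## 5. Proof of Theorem A(b)

We need a truth definition for $\pi$-sentences that itself has prefix $\pi$. Their internal matrices have unbounded complexity and are evaluated at nonstandard arguments. Lemma 2 lets us replace these arguments by standard ones.

**Lemma 3.** There is $D(e,p)\in\Gamma_{\exists\forall^{\rm st}\exists^{\rm st}}$ such that, for each parameter-free internal $\delta(a)$, IST proves that $D(\ulcorner\delta\urcorner,p)$ holds iff $p$ codes $\delta$.

*Proof.* Code ∈-formulas, written with $\neg,\wedge,\exists$ and variables $v_i$, by natural numbers. An *assignment* is a function with domain $\omega$. Write $s[i/b]$ for $s$ with its value at $i$ changed to $b$.

Let ${\rm Sat}(e,z)$ say that, for every standard subformula $d$ of $e$ and every standard assignment $s$:

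- if $d$ is atomic, then $\langle d,s\rangle\in z$ iff $s$ satisfies $d$;
- if $d=\neg d'$, then $\langle d,s\rangle\in z$ iff $\langle d',s\rangle\notin z$;
- if $d=d'\wedge d''$, then $\langle d,s\rangle\in z$ iff $\langle d',s\rangle,\langle d'',s\rangle\in z$;
- if $d=\exists v_i\,d'$, then $\langle d,s\rangle\in z$ iff $\exists^{\rm st}b\ \langle d',s[i/b]\rangle\in z$.

By Lemma 1(a), ${\rm Sat}\in\Gamma_{\forall^{\rm st}\exists^{\rm st}}$. Put
$$D(e,p):\equiv\ \exists z\,[{\rm Sat}(e,z)\wedge\forall^{\rm st}a\,(a\in p\leftrightarrow\langle e,\omega\times\{a\}\rangle\in z)].$$

Fix $\delta$. It has finitely many subformulas, so internal Separation gives the set of pairs $\langle\ulcorner d\urcorner,s\rangle$ such that $d$ is a subformula of $\delta$ and $s\in H$ is an assignment satisfying $d$. By Transfer, this set satisfies ${\rm Sat}(\ulcorner\delta\urcorner,\cdot)$.

Conversely, Transfer and a metatheoretic induction on subformulas show that any $z$ with ${\rm Sat}(\ulcorner\delta\urcorner,z)$ gives the correct truth values at standard assignments. The lemma follows. ∎

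**Lemma 4.** For wild $\pi$ there are ${\rm Tr}_\pi(e)\in\Gamma_\pi$ and a computable map $\sigma\mapsto\#\sigma\in\omega$ such that ${\rm IST}\vdash\sigma\leftrightarrow{\rm Tr}_\pi(\#\sigma)$ for every $\pi$-sentence $\sigma$.

*Proof.* We may assume that $\pi$ is reduced. By negating, we may also assume that its first unrestricted quantifier is $\exists$. Write $\pi=Q_1^{\rm st}\dots Q_m^{\rm st}\tau$, where $\tau$ begins with $\exists$. Then $\tau$ is reduced and wild.

We claim that $D\in\Gamma_\tau$. This is immediate if $\tau$ contains $\exists\,\forall^{\rm st}\exists^{\rm st}$. Otherwise $\tau$ contains $\exists\,\forall\,\exists^{\rm st}\forall^{\rm st}$, and Lemma 1(c) gives $\Gamma_{\forall^{\rm st}\exists^{\rm st}}\subseteq\Gamma_{\forall\exists^{\rm st}\forall^{\rm st}}$, which proves the claim.

Define
$${\rm Tr}_\pi(e):\equiv\ Q_1^{\rm st}c_1\dots Q_m^{\rm st}c_m\ \exists p\,[D(e,p)\wedge U_\tau(p[c_1]\cdots[c_m])].$$
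This lies in $\Gamma_\pi$ by (1) and Lemma 1(a).

For $\sigma=Q_1^{\rm st}c_1\dots Q_m^{\rm st}c_m\,\Phi(\bar c)$, put $\#\sigma=\ulcorner\delta_\sigma\urcorner$. If $p$ codes $\delta_\sigma$ and $\bar c$ is standard, then $p[c_1]\cdots[c_m]$ codes $\delta_\Phi(\bar c,\cdot)$. By Lemmas 2 and 3, the part of ${\rm Tr}_\pi(\#\sigma)$ beginning with $\exists p$ is therefore equivalent to $\Phi(\bar c)$. ∎

**Construction of $\rho$.** Assertions 1 and 2 are interchanged when $(\pi,\rho)$ is replaced by $(\bar\pi,\neg\rho)$. So assume that $\pi$ begins with $\exists$ or $\exists^{\rm st}$.

Uniformly in a sentence $\chi$, we can computably list

- all $\pi$-sentences $\alpha_0,\alpha_1,\dots$ refutable in $T+\chi$;
- all $\pi$-sentences $\beta_0,\beta_1,\dots$ provable in $T+\neg\chi$.

Both collections are nonempty, and repetitions are allowed. Take total computable functions $f,g$ with $f(\ulcorner\chi\urcorner,k)=\#\alpha_k$ and $g(\ulcorner\chi\urcorner,k)=\#\beta_k$. Represent them in ZFC by internal terms. The diagonal lemma gives $\rho$ such that IST proves
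$$\rho\leftrightarrow\exists^{\rm st}k\in\omega\,\big[{\rm Tr}_\pi(f(\ulcorner\rho\urcorner,k))\wedge\forall j\le k\ {\rm Tr}_\pi(g(\ulcorner\rho\urcorner,j))\big].\tag{3}$$
By Lemma 1(a,c,d), $\rho$ is IST-equivalent to a $\pi$-sentence, which suffices. From now on, $\alpha_k$ and $\beta_k$ are the lists for $\chi=\rho$.

**Assertion 1.** It suffices to show that $T\vdash\neg\alpha_k$ for each $k$. The theory $T+\alpha_k+\neg\rho$ proves $\beta_0,\dots,\beta_k$. By Lemma 4, it proves that the numeral $k$ witnesses (3), so it is inconsistent. The theory $T+\alpha_k+\rho$ is inconsistent by the choice of $\alpha_k$. Hence $T\vdash\neg\alpha_k$.

**Assertion 2.** Fix $m$ and argue in $T+\rho+\neg\beta_m$. By Lemma 4, a witness $k$ for (3) cannot satisfy $k\ge m$. It is therefore one of $0,\dots,m-1$, so one of $\alpha_0,\dots,\alpha_{m-1}$ holds. But $T+\rho$ refutes each of these. Thus $T+\rho\vdash\beta_m$. Since also $T+\neg\rho\vdash\beta_m$, we get $T\vdash\beta_m$.

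**The final assertion.** Both $\Gamma_\pi$ and $\Gamma_{\bar\pi}$ are closed under $\psi\mapsto(\zeta\to\psi)$ for internal $\zeta$. By the deduction theorem, assertions 1 and 2 therefore hold with $T+Z$ in place of $T$. Applying them to a contradictory sentence shows that $\rho$ is independent of $T+Z$.

If $T+Z\vdash\rho\leftrightarrow\psi$ for a $\bar\pi$-sentence $\psi$, then assertion 1 gives $T+Z\vdash\psi$. Hence $T+Z\vdash\rho$, contradicting independence. ∎

## 6. Proof of Theorem B

Let Ch be the following scheme, for all formulas $\Phi$ with parameters (principles of this kind are studied in [3]):
$$\forall^{\rm st}a\,\exists x\,\Phi(a,x)\to\exists h\,\forall^{\rm st}a\,\Phi(a,h(a)).$$

**Lemma 5.** Every consistent ∈-theory $Z\supseteq{\rm ZFC}$ is consistent with ${\rm IST}+{\rm Ch}$.

*Proof.* Fix a finite $Z_0\subseteq Z$ and argue in $Z$. Reflection gives a limit ordinal $\lambda>\omega$ with $V_\lambda\models Z_0$. Take a $|V_\lambda|^+$-saturated elementary extension $N$ of $V_\lambda$, and interpret st as $V_\lambda$.

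Elementarity gives $Z_0$, Transfer, and the right-to-left direction of Idealization. Saturation gives the other direction. Standardization holds because every subset of a member of $V_\lambda$ belongs to $V_\lambda$. For Ch, choose a witness $x_a\in N$ for each $a\in V_\lambda$. The type $\{h(a)=x_a:a\in V_\lambda\}$ is finitely satisfiable, so it is realized.

Thus $Z$ proves that each given finite part of ${\rm IST}+{\rm Ch}+Z$ has a model. If such a part were inconsistent, $Z$ would be inconsistent. ∎

Put $\pi_0=\exists^{\rm st}\forall^{\rm st}$ and $\pi_{n+1}=\exists\,\bar\pi_n$. For $n\ge1$, the prefix $\pi_n$ is wild, and $\pi_n$-formulas are $\Sigma_n^u$.

By Lemma 1(c), each $\Gamma_{\pi_n}$ is closed under $\exists^{\rm st}$ and each $\Gamma_{\bar\pi_n}$ under $\forall^{\rm st}$. The converse of Ch is trivial, so Ch lets us move $\forall^{\rm st}$ past the initial $\exists$ of $\pi_n$. Hence, in ${\rm IST}+{\rm Ch}$ and for $n\ge1$, the $\pi_n$-formulas are closed under $\exists$, $\exists^{\rm st}$ and $\forall^{\rm st}$.

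A $\Sigma^u_n$ formula is obtained by applying these three quantifiers to a $\Pi^u_{n-1}$ formula, or to an internal formula if $n=1$. By induction and duality, ${\rm IST}+{\rm Ch}$ makes every $\Sigma_n^u$ formula equivalent to a $\pi_n$-formula, and every $\Pi_n^u$ formula equivalent to a $\bar\pi_n$-formula.

Let $\rho_n$ be given by Theorem A(b) for $\pi_n$ and $T={\rm IST}+{\rm Ch}$. If it were equivalent in ${\rm IST}+Z$ to a $\Pi^u_n$ sentence, it would be equivalent in $T+Z$ to a $\bar\pi_n$-sentence. This contradicts Theorem A(b) and Lemma 5. ∎

## 7. Proof of Theorem D(b,c)

### Class structures satisfy K

Let $N\models{\rm IST}$. Translate an $L_2$-formula $\sigma$ into a formula $\sigma^\dagger$ by making set quantifiers standard and treating class variables as fresh unrestricted variables. Then $\sigma^\dagger$ expresses in $N$ that $\sigma$ holds in ${\rm Cl}(N)$. Transfer gives K1, and Standardization gives K2.

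For K3, let $\bar Y$ be the traces of $\bar y$, and assume the hypothesis of K3. Consider the internal formula
$$u\text{ is finite}\to\theta(u,x\cap u,\bar y\cap u).$$
Given a standard finite collection of sets $u$, let $w$ be the union of its finite members. By the hypothesis of K3 for $w$, and Transfer, one $x$ satisfies the formula for all these $u$. Idealization gives one $x$ that works for all standard $u$. By Transfer, $X={\rm tr}(x)$ is as required.

### Every countable model of K occurs

Let $(M,\mathcal X)\models{\rm K}$ be countable. "$M$-finite" means finite in the sense of $M$, which need not be an $\omega$-model. K3 for the formula $\theta(u,t):\equiv(t=u)$ shows that $M\in\mathcal X$.

Fix variables $x_0,x_1,\dots$. A *requirement* is a pair $(\delta,P)$, where $\delta(\bar x,a)$ is an ∈-formula with parameters in $M$, and $P\in\mathcal X$. An assignment of elements of $M$ to the variables *meets $(\delta,P)$ on $u$* if it satisfies
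$$\forall a\in u\,(\delta(\bar x,a)\leftrightarrow a\in P)$$
in $(M,\mathcal X)$.

A *condition* is an actually finite set $c$ of requirements such that, for each $M$-finite $u$, some assignment meets all of $c$ on $u$. The empty set is a condition. A condition $c$ can be extended in three ways.

**(i)** *For any $\delta$, there is $P\in\mathcal X$ such that $c\cup\{(\delta,P)\}$ is a condition.*

Write $c=\{(\delta_i,P_i):i<m\}$. Let $\theta(u,t,\bar s)$ be
$$\exists\bar x\,\Big[t=\{a\in u:\delta(\bar x,a)\}\wedge\bigwedge_{i<m}s_i=\{a\in u:\delta_i(\bar x,a)\}\Big],$$
where $\bar x$ lists all the variables $x_j$ involved. Given an $M$-finite $w$, choose $\bar x$ meeting $c$ on $w$, and put $t=\{a\in w:\delta(\bar x,a)\}$. Then $\theta(u,t\cap u,\bar P\cap u)$ holds for all $u\subseteq w$. K3 supplies $P$.

**(ii)** *For $X\in\mathcal X$ and a fresh variable $x_j$, we may add $(a\in x_j,\ X)$.*

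To meet this on $u$, give $x_j$ the value $X\cap u$, which is a set by K2.

**(iii)** *Given $\varphi(\bar x,y,a)$, let $\psi(\bar x,v)$ be $\exists y\,\forall a\in v\,\varphi$. If $(\psi,P)\in c$ and $P$ contains every $M$-finite set, we may add $(\varphi(\bar x,x_j,a),M)$ for a fresh variable $x_j$.*

Given $u$, meet $c$ on $u\cup\{u\}$. Then $\psi(\bar x,u)$ holds, and its witness serves as $x_j$.

By countability, we can build an increasing sequence of conditions with the following properties. Every $\delta$ receives a requirement. Step (ii) is performed for every $X\in\mathcal X$. For every $\varphi$, step (iii) is performed, if it applies, after the associated $\psi$ has received a requirement.

For each requirement $(\delta,P)$ used, take the formulas $\delta(\bar x,a)$ for $a\in P$ and $\neg\delta(\bar x,a)$ for $a\in M\setminus P$. The set of all these formulas is finitely satisfiable in $M$. It is therefore realized by elements $b_0,b_1,\dots$ of some $M'\succ M$. For every requirement used,
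$$P=\{a\in M:M'\models\delta(\bar b,a)\}.\tag{4}$$

Put $N=\{b_j:j\in\omega\}$. By (4) and (iii), we have:

> (5) If $M'\models\exists y\,\forall a\in u\,\varphi(\bar b,y,a)$ for every $M$-finite $u$, then some $y\in N$ satisfies $M'\models\varphi(\bar b,y,a)$ for all $a\in M$.

Applying (5) to the formulas $y=m$ gives $M\subseteq N$. Applying it to formulas without $a$ gives the Tarski–Vaught criterion. Thus $M\prec N\prec M'$.

Interpret st in $N$ as $M$. Then $N$ satisfies ZFC and Transfer, and (5) is the left-to-right direction of Idealization.

For the other direction, it suffices to show that $b_j\in M$ whenever $N\models b_j\in w$ and $w$ is $M$-finite. Choose a condition in the sequence containing requirements $(x_j\in w,\ P_0)$ and $(x_j=a,\ P_1)$. By (4), $P_0=M$. Meet this condition on $w\cup\{\emptyset\}$, and let $m\in M$ be the value of $x_j$. The first requirement gives $m\in w$. The second then gives $m\in P_1$. By (4), $b_j=m$.

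So $N\models{\rm IST}^-$. By (4), every trace belongs to $\mathcal X$. By (ii), every member of $\mathcal X$ is a trace. Hence ${\rm Cl}(N)=(M,\mathcal X)$.

It remains to verify Standardization. Let $\Phi(\bar z,c)$ be a $\pi$-formula with $\bar z\in N$. Let $p$ code the formula $\delta_\Phi(\bar z,(a)_0,(a)_1)$, and put $P={\rm tr}(p)\in\mathcal X$. Lemma 2 and (2) were proved without Standardization. They give, for $c\in M$,
$$N\models\Phi(\bar z,c)\iff(M,\mathcal X)\models R_\pi(P[c]).$$
K2, applied to the right-hand side, supplies the required standard set. This proves (b).

### Proof of (c)

The first assertion follows from (a), (b), completeness, and the Löwenheim–Skolem theorem. For the second, $\sigma$ and $(\sigma^\dagger)^\circ$ agree in every ${\rm Cl}(N)$. By (b) they agree in every countable model of K, so they are K-equivalent. ∎

## 8. The restriction in Theorem B is necessary

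**Proposition E.** If ZFC is consistent, there is a sentence Def, consistent with IST, such that in ${\rm IST}+{\rm Def}$ every sentence is equivalent to one with a single unrestricted quantifier in its prefix.

*Proof.* Let $e,s,a$ range over standard formula codes, standard assignments, and standard sets, respectively. Put
$$W^+(e,s,a):\equiv\exists z\,({\rm Sat}(e,z)\wedge\langle e,s[0/a]\rangle\in z).$$
Define $W^-$ in the same way with $\notin$. Let Def say that $W^-\leftrightarrow\neg W^+$ always holds, and that the traces are exactly the collections $\{a:W^+(e,s,a)\}$.

Assume Def, and write $\Phi^\circ$ in prenex form with negations only on atomic formulas. Replace class quantifiers by standard quantifiers over pairs $(e,s)$, and make set quantifiers standard. Replace $a\in X$ by $W^+$ and $a\notin X$ by $W^-$. The result is equivalent to $\Phi$ by Theorem D(a). It consists of standard quantifiers followed by a positive Boolean combination of members of $\Gamma_{\exists\forall^{\rm st}\exists^{\rm st}}$. Lemma 1(a) gives the required form.

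For consistency, note that Def is the †-translation of an $L_2$-sentence. By Theorem D(b), it suffices to show that this sentence is consistent with each finite part of K.

Work in ${\rm ZFC}+V=L$. Choose an uncountable cardinal $\lambda$ such that $V_\lambda=L_\lambda$ satisfies the given finitely many ZFC axioms. Take as classes the subsets of $V_\lambda$ definable over it with parameters. K2 holds because $V_\lambda$ is closed under subsets. Def holds because each formula has a definable partial satisfaction class, and every partial satisfaction class is correct.

Assume the hypothesis of K3. By compactness of $2^{V_\lambda}$, the subsets $X\subseteq V_\lambda$ satisfying its conclusion form a nonempty closed set $C$. For $t\subseteq b\in V_\lambda$, compactness also shows that $t\in\{X\cap b:X\in C\}$ iff
$$\forall^{\rm fin}w\,\exists t'\,[\,t'\cap w\cap b=t\cap w\ \wedge\ \forall u\subseteq w\ \theta(u,t'\cap u,\bar Y\cap u)\,].$$
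This condition is definable over $V_\lambda$.

Since $C$ is closed, it has a lexicographically least member $X$ with respect to $<_L$. On each proper initial segment $b$ of $(V_\lambda,<_L)$, the set $X\cap b$ is the lexicographically least $t$ satisfying the displayed condition. Hence $X$ is definable over $V_\lambda$, and K3 holds. ∎
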